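# Minimal inversion complete sets from arbitrary abelian ideals, and the classification of the largest ones

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Delta$ be an irreducible reduced crystallographic root system, with positive roots $\Delta^+$, simple roots $\Pi$, highest root $\theta$, Coxeter number $h$ and Weyl group $W$. Put $N(w)=\{\beta\in\Delta^+: w\beta<0\}$.

A set $F\subset W$ is a *minimal inversion complete set* (MICS) if the sets $N(w)$, $w\in F$, cover $\Delta^+$ and no proper subfamily does. A root is *essential* if it lies in exactly one of these sets. Write $\operatorname{Ess}(F)$ for the set of essential roots. The *defect* of $F$ is $|\operatorname{Ess}(F)|-|F|\ge 0$. A *transversal* of $F$ consists of one essential root from each $N(w)$, $w\in F$. Let $MC(W)$ be the largest size of a MICS.

A subset of $\Delta^+$ is *abelian* if no two of its elements add up to a root. It is an *abelian ideal* if it is also an upper set for the root order $\preceq$. These are the root sets of the abelian ideals of a Borel subalgebra. Put $\mathcal H=\{\beta\in\Delta:(\beta,\theta)>0\}$.

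### Known results

* Malvenuto, Möseneder Frajria, Orsina and Papi [MMOP] computed $MC(W)$ for all irreducible Weyl groups outside type $E$. For $E_6,E_7,E_8$ they proved the lower bounds $16,27,36$ and conjectured equality. The extremal families of type $A$ are treated by Balandraud, Queyranne and Tardella [BQT].

* Panyushev [P, Theorem 0.1] treated the simply-laced case, where the maximal abelian ideals $I_\alpha$ are indexed by $\alpha\in\Pi$. For each **maximal** abelian ideal he constructed a MICS $\mathcal F_\alpha$ with transversal $I_\alpha$. Its defect can be positive. In types $D$ and $E$, let $\hat\alpha$ be the simple root not orthogonal to $\theta$. For these types he made two conjectures.
  * *Conjecture 5.1.* $\operatorname{Ess}(\mathcal F_\alpha)\subset I_\alpha\cup\mathcal H$.
  * *Conjecture 5.2.* The defect of $\mathcal F_\alpha$ is at most $h-2$, with equality exactly when $\alpha=\hat\alpha$. It is $0$ exactly when $\alpha$ is an end node other than $\hat\alpha$.

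* Hackney and Lynd [HL, §10], in work on partial groups, computed the Helly number of $\Delta^+$ for convex closure. Proposition 3 below identifies this number with $MC(W)$ by a short argument. The values $MC(E_n)$ can therefore be deduced from their work, and I do not claim that computation as new.

### New results

The first theorem strengthens Panyushev's theorem in two ways. It applies to every abelian ideal in the simply-laced case, and for maximal ideals it gives the smallest possible essential set.

**Theorem A.** *Let $I\neq\varnothing$ be an abelian ideal consisting of long roots (no restriction if $\Delta$ is simply laced). Put $\lambda=\sum_{\gamma\in I}\gamma^\vee$. For each $\gamma\in I$ there is a unique $u_\gamma\in W$ with*
$$N(u_\gamma)=\{\gamma\}\cup\{\beta\in\Delta^+\setminus I:(\beta,\gamma)>0\}\cup\{\beta\in\Delta^+:(\beta,\gamma)=(\beta,\lambda)=0\}.$$
*The family $\mathcal G_I=\{u_\gamma:\gamma\in I\}$ is a MICS with transversal $I$. If $\Delta$ is simply laced of rank at least $3$ and $I$ is maximal, then $\operatorname{Ess}(\mathcal G_I)=I$.*

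The second theorem is a converse, and it determines all MICS of maximum size.

**Theorem B.** *Let $\Delta$ be simply laced, and let $M$ be the largest size of an abelian ideal. Thus $M=\lfloor (n+1)^2/4\rfloor,\ \binom n2,\ 16,\ 27,\ 36$ for $A_n,D_n,E_6,E_7,E_8$.*

1. *A MICS of size $k$ exists if and only if a nonempty abelian ideal of size $k$ exists, that is, if and only if $1\le k\le M$.*
2. *Suppose the rank is at least $3$. The MICS of size $M$ are exactly the families $\{w_\gamma:\gamma\in S\}$, where $S\subset\Delta^+$ is abelian of size $M$ and each $w_\gamma$ is an arbitrary element with $N(w_\gamma)\cap S=\{\gamma\}$. Every such family has essential set $S$, hence defect $0$.*
3. *In types $D_n$, $E_6$ and $E_7$, the number of MICS of size $M$ is as follows.*

| $D_4$ | $D_n\ (n\ge5)$ | $E_6$ | $E_7$ |
|---|---|---|---|
| $3\cdot4^6$ | $2\,\bigl(2(n-2)!\bigr)^{\binom n2}$ | $2\cdot120^{16}$ | $1920^{27}$ |

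The third theorem settles both of Panyushev's conjectures. In types $D$ and $E$, let $\hat\alpha=\beta_1,\dots,\beta_d=\alpha$ be the path from $\hat\alpha$ to $\alpha$ in the Dynkin diagram. Let $T$ be the component of $\Pi\setminus\{\beta_{d-1}\}$ containing $\alpha$, with $T=\Pi$ if $d=1$. Let $h_T$ be its Coxeter number.

**Theorem C.** *In types $D$ and $E$, the family $\mathcal F_\alpha$ has exactly $h_T-2$ essential roots in $\mathcal H\setminus I_\alpha$. Conjecture 5.2 of [P] is true. Conjecture 5.1 of [P] is true in type $D_n$ and false in type $E_6$.*

## 2. Quoted facts

**(F1)** (Peterson; see [K], [CP].) For every abelian ideal $I$ there is a vector $x$ with $1<(\gamma,x)<2$ for $\gamma\in I$ and $0<(\beta,x)<1$ for $\beta\in\Delta^+\setminus I$.

In the remaining facts $\Delta$ is simply laced, and roots have squared length $2$.

**(F2)** (Malcev [M]; see [PS, §2.2].) The largest abelian subsets of $\Delta^+$ have size $M$. Outside $E_8$ they are the sets of roots in which a fixed simple root $\alpha$ has coefficient $1$. Here $\alpha$ is:

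* a middle node of $A_n$;
* either spin node of $D_n$, or any of the three end nodes if $n=4$;
* a node of $E_6$ (two choices) or $E_7$ (one choice) with coefficient $1$ in $\theta$.

In $E_8$ they are all $W$-conjugate to the unique abelian ideal of size $36$.

The next facts are from [P]: equation (1.1), Proposition 1.2 and the discussion following it, Lemmas 2.1–2.3 and Theorem 2.4. Fix $\alpha\in\Pi$ and put $I=I_\alpha$.

**(P1)** For positive roots $\gamma\succeq\gamma'$ there is a unique shortest $w_{\gamma,\gamma'}\in W$ taking $\gamma$ to $\gamma'$. There are chains of roots from $\gamma$ down to $\gamma'$ that subtract one simple root at a time. The simple reflections along any such chain give a reduced expression for $w_{\gamma,\gamma'}$.

**(P2)** Every $\gamma\in I$ satisfies $\gamma\succeq\alpha$. Put $v_\gamma=w_{\gamma,\alpha}$. Then $\mathcal F_\alpha=\{s_\alpha v_\gamma:\gamma\in I\}$. Moreover $N(s_\alpha v_\gamma)=N(v_\gamma)\cup\{\gamma\}$ and $N(v_\gamma)\cap I=\varnothing$.

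**(P3)** Put $v=v_\theta$ and $R=\{\eta\in\Delta^+:(\eta,\alpha)=-1\}$. Then $N(v)=\mathcal H\setminus I$ and $N(v_\gamma^{-1})\subset N(v^{-1})=R$. Exactly one root of each pair $\{\mu,\theta-\mu\}\subset\mathcal H$ lies in $I$. Also $|R|=h-2$ and $|I\cap\mathcal H|=h-1$.

**(P4)** For every $\mu\in\Delta^+\setminus I$ there is $\nu\in I\cap\mathcal H$ with $(\nu,\mu)=-1$.

## 3. Proof of Theorem A

Each $\gamma\in I$ is long, so $(\beta,\gamma^\vee)\in\{0,\pm1\}$ for every positive root $\beta\ne\gamma$. For $\beta\in\Delta^+\setminus I$ put
$$p(\beta)=|\{\gamma\in I:(\beta,\gamma^\vee)=1\}|,\qquad m(\beta)=|\{\gamma\in I:(\beta,\gamma^\vee)=-1\}|.$$
Since $I$ is an upper set, $s_\beta$ maps the second set injectively into the first. Hence $(\beta,\lambda)=p(\beta)-m(\beta)\ge0$, and equality implies $s_\beta I=I$. For $\beta\in I$ we have $(\beta,\lambda)\ge2$, because $I$ is abelian.

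Thus $\lambda$ is dominant. The set $\Psi=\Delta\cap\lambda^\perp$ is a standard parabolic subsystem, it is disjoint from $I$, and its Weyl group preserves $I$. The longest element $z$ of that group preserves $\Delta^+\setminus\Psi$ and sends $\Psi^+$ to $-\Psi^+$. Take $x$ as in (F1) and put $y=zx$. For $\beta\in\Delta^+$ we obtain
$$(\beta,y)\in\begin{cases}(1,2)&\text{if }\beta\in I,\\ (-1,0)&\text{if }\beta\in\Psi^+,\\ (0,1)&\text{otherwise.}\end{cases}$$

For $\gamma\in I$, the vector $y-\gamma^\vee$ has non-integral pairing with every root, so it is regular. Let $u_\gamma$ take it into the dominant chamber. Then
$$N(u_\gamma)=\{\beta\in\Delta^+:(\beta,y)<(\beta,\gamma^\vee)\}.$$
By the three ranges above, this is the set in the theorem. An element of $W$ is determined by its inversion set, so $u_\gamma$ is unique.

Now count how many of the sets $N(u_\gamma)$ contain a given positive root $\beta$.

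* If $\beta\in I$, only $N(u_\beta)$ does.
* If $\beta\in\Psi^+$, the number is $|I|-m(\beta)$. This is at least $|I|/2$, since $p(\beta)=m(\beta)$.
* Otherwise the number is $p(\beta)\ge m(\beta)+1$.

All these numbers are positive, so $\mathcal G_I$ is a MICS with transversal $I$.

Finally, let $\Delta$ be simply laced of rank at least $3$, and let $I$ be maximal. Then $|I|\ge h-1\ge3$ by (P3), and $m(\beta)\ge1$ by (P4). In the last two cases the count is therefore at least $2$. Hence $\operatorname{Ess}(\mathcal G_I)=I$. ∎

Type $A_2$ is a genuine exception. For $I=\{\alpha_1,\theta\}$, an element inverting $\alpha_1$ but not $\theta$ cannot invert $\alpha_2$. So $\alpha_2$ is essential for every MICS with transversal $I$.

## 4. An exchange lemma

This section holds for every finite reflection group. For $S\subset\Delta^+$ put $\overline S=\Delta\cap\operatorname{cone}(S)$. For $\beta\in\Delta^+$ put
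$$E_S(\beta)=\{\gamma\in S:\beta\notin\operatorname{cone}(S\setminus\{\gamma\})\}.$$
Call $S$ *independent* if $E_S(\beta)\ne\varnothing$ for all $\beta\in\Delta^+$. In that case $E_S(\gamma)=\{\gamma\}$ for $\gamma\in S$, so no element of $S$ lies in the cone of the others.

Call $S$ *free* if it is independent and $\overline S=S$. No root is a positive combination of two distinct elements of a free set. In particular, free sets are abelian.

Every transversal $S$ of a MICS is independent. Indeed, index the family as $\{w_\gamma\}_{\gamma\in S}$ with $N(w_\gamma)\cap S=\{\gamma\}$. If $\beta\in N(w_\gamma)$, then $\gamma\in E_S(\beta)$, because $w_\gamma$ sends $S\setminus\{\gamma\}$ to positive roots.

Free sets are the "really abelian" sets of [HL]. By a theorem of Hoffman and Jamison, their largest size is the Helly number; see [H], [EJ] and [HL, Theorem 10.7]. The next lemma is a version of that theorem. We need it in a form that changes only one root at a time.

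**Lemma 1.** *If $S$ is independent but not free, there are $\delta\in S$ and $\beta\in\overline S\setminus S$ such that $S'=(S\setminus\{\delta\})\cup\{\beta\}$ is independent and $\overline{S'}\subsetneq\overline S$.*

*Proof.* The cone of $S$ is pointed, and every $\varepsilon\in S$ spans an extreme ray of it. No two positive roots are proportional, so
$$\varepsilon\notin\operatorname{cone}(\overline S\setminus\{\varepsilon\})\qquad(\varepsilon\in S).\tag{1}$$
Choose $\beta\in\overline S\setminus S$ with $|E_S(\beta)|$ minimal, and choose $\delta\in E_S(\beta)$. By (1), $\overline{S'}\subset\overline S\setminus\{\delta\}$.

Suppose $E_{S'}(\nu)=\varnothing$ for some $\nu\in\Delta^+$. Then $\nu$ lies in $\operatorname{cone}(S'\setminus\{\beta\})=\operatorname{cone}(S\setminus\{\delta\})$. So $\nu\in\overline S$ and $\delta\notin E_S(\nu)$.

If $\varepsilon\in S\setminus E_S(\beta)$, then $\varepsilon\in S'$ and $\beta\in\operatorname{cone}(S\setminus\{\varepsilon\})$. Hence
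$$\nu\in\operatorname{cone}(S'\setminus\{\varepsilon\})\subset\operatorname{cone}(S\setminus\{\varepsilon\}).$$
Therefore $E_S(\nu)\subset E_S(\beta)\setminus\{\delta\}$, and the choice of $\beta$ forces $\nu\in S$. Since $\delta\notin E_S(\nu)=\{\nu\}$, we have $\nu\in S'$. But then $E_{S'}(\nu)=\varnothing$ gives $\nu\in\operatorname{cone}(S'\setminus\{\nu\})$, contradicting (1). ∎

Iterating the lemma gives the following.

**Corollary 2.** *Every transversal of a MICS can be turned into a free set of the same size by exchanging one root at a time, through independent sets.*

**Proposition 3.** *$MC(W)$ is the largest size of a free set, and every free set of that size is a transversal of a MICS.*

*Proof.* Let $S$ be a free set of the largest size $k$. Corollary 2 gives $MC(W)\le k$.

For each $\beta\in\Delta^+$ choose $\gamma\in E_S(\beta)$. Some linear form is negative on $\beta$ and nonnegative on $S\setminus\{\gamma\}$. Adding a small generic strictly dominant form makes it regular and positive on $S\setminus\{\gamma\}$. It then defines an inversion set that contains $\beta$ and at most one element of $S$.

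These inversion sets cover $\Delta^+$. A minimal subcover has at least $k$ members, hence exactly $k$, and $S$ is a transversal of it. ∎

In particular, some MICS of maximum size has a transversal that is strongly abelian in the sense of [MMOP], as conjectured in §9 of that paper.

## 5. Proof of Theorem B

**Part 1.** Proposition 3 and (F2) give $MC(W)\le M$. Removing minimal elements one at a time from an abelian ideal of size $M$ gives abelian ideals of all sizes $1,\dots,M$. Apply Theorem A to each of them.

For Part 2 we need a rigidity statement.

**Lemma 4.** *Suppose the rank is at least $3$. Let $S\subset\Delta^+$ be abelian of size $M$, and let $\delta\in\Delta^+\setminus S$. Then $S$ contains at least two pairs $\{\nu,\nu+\delta\}$. Consequently $(S\setminus\{\beta\})\cup\{\delta\}$ is not independent for any $\beta\in S$.*

*Proof.* Outside $E_8$, the set $S$ corresponds to a node $\alpha$ as in (F2). The root $\delta$ lies in an irreducible component of the subsystem generated by $\Pi\setminus\{\alpha\}$. Let $h'$ be the Coxeter number of that component.

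There are $2h-4$ roots having inner product $-1$ with $\delta$. Of these, $2h'-4$ lie in the subsystem and the rest lie in $S\cup(-S)$. The map $\nu\mapsto-s_\delta\nu$ exchanges those in $S$ with those in $-S$. So the number of pairs is $h-h'$ (compare [P, Theorem 4.1]). This equals $\lfloor\frac{n+1}2\rfloor$ or $\lceil\frac{n+1}2\rceil$ for $A_n$, and $n-2$, $4$, $6$ for $D_n$, $E_6$, $E_7$. It is always at least $2$.

Write the roots of $E_8$ as $\varepsilon_i-\varepsilon_j$ and $\pm(\varepsilon_i+\varepsilon_j+\varepsilon_k)$, with distinct indices in $\{1,\dots,9\}$ and $\sum\varepsilon_i=0$. Grade them by $\deg\varepsilon_i=1/3$ for $i\le8$ and $\deg\varepsilon_9=-8/3$. The roots of degree at least $2$ are
$$\varepsilon_i-\varepsilon_9,\qquad \nu_{ij}=-(\varepsilon_i+\varepsilon_j+\varepsilon_9)\qquad(i,j\le8,\ i\ne j).$$
They form an abelian ideal of size $36$ for a positive system compatible with the grading. By (F2) we may choose the coordinates so that they form $S$.

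Since $\delta\notin S\cup(-S)$, its degree is $0$ or $\pm1$. The number of pairs is the same for $\delta$ and $-\delta$, so two cases remain, with all indices at most $8$.

* If $\delta=\varepsilon_i-\varepsilon_j$, then $\nu_{ik}+\delta=\nu_{jk}$ for six values of $k$.
* If $\delta=\varepsilon_i+\varepsilon_j+\varepsilon_k$, then $\nu_{ij}+\delta=\varepsilon_k-\varepsilon_9$. Permuting $i,j,k$ gives three pairs.

In every type, distinct pairs are disjoint, because $(\nu,\delta)=-1$ and $(\nu+\delta,\delta)=1$. So some pair avoids $\beta$. Then $(S\setminus\{\beta\})\cup\{\delta\}$ contains $\nu$, $\delta$ and $\nu+\delta$, and it is not independent. ∎

**Part 2.** Let $F$ be a MICS of size $M$ with a transversal $S$. Corollary 2 leads from $S$ to a free, hence abelian, set of size $M$. By Lemma 4 this set cannot arise from an independent set by one exchange. So no exchange took place, and $S$ itself is abelian. Thus $F$ has the stated form.

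If $F$ had an essential root $\delta\notin S$, then some set $(S\setminus\{\beta\})\cup\{\delta\}$ would be another transversal. It would be independent, contradicting Lemma 4. Hence $\operatorname{Ess}(F)=S$.

Conversely, take $S$ and elements $w_\gamma$ as in the statement. For $\delta\in\Delta^+\setminus S$, Lemma 4 gives $\nu\in S$ with $\gamma=\nu+\delta\in S$. Since $w_\gamma\gamma<0$ and $w_\gamma\nu>0$, we have $w_\gamma\delta<0$. So the inversion sets cover $\Delta^+$, and the family is a MICS with transversal $S$.

**Part 3.** Let $S$ correspond to $\alpha$ as in (F2), and let $W_L$ be generated by the simple reflections other than $s_\alpha$. This group preserves $S$, and it is transitive on $S$ by (P1).

Every $w\in W$ is uniquely $w'u$ with $u\in W_L$ and $N(w')\subset S$. Then $N(w)\cap S=u^{-1}N(w')$. This equals $\{\gamma\}$ exactly when $w'=s_\alpha$ and $u\gamma=\alpha$. Hence there are $|W_L|/M$ choices for each $w_\gamma$. This number is $2(n-2)!$, $120$ and $1920$ for $D_n$, $E_6$ and $E_7$.

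Different choices of $S$ give different families, since $S=\operatorname{Ess}(F)$. The table now follows from (F2). ∎

## 6. Proof of Theorem C

Let $\Delta$ be of type $D$ or $E$. Then $(\beta,\theta)$ is the coefficient of $\hat\alpha$ in $\beta$. For $\alpha=\hat\alpha$, Panyushev proved that $\operatorname{Ess}(\mathcal F_{\hat\alpha})=\mathcal H$ and that the defect is $h-2$ [P, Theorem 4.5]. So assume $d\ge2$. Put $I=I_\alpha$, and keep the notation $m(\mu)$ from Section 3.

By (P2), a root $\mu\in\Delta^+\setminus I$ is essential exactly when $v_\gamma\mu<0$ for just one $\gamma\in I$. We use two observations.

**(a)** If $\nu\in I$ and $(\nu,\mu)=-1$, then $v_{\nu+\mu}\,\mu<0$. Indeed, $v_{\nu+\mu}$ keeps $\nu$ positive and sends $\nu+\mu$ to a simple root. In particular, $\mu$ is not essential if $m(\mu)\ge2$.

**(b)** If $\gamma\in I$ and $\mu\in N(v_\gamma)$, then $\gamma-\mu\in\Delta^+$. Indeed, $-v_\gamma\mu\in R$ by (P3), so $(\mu,\gamma)=1$. The root $\gamma-\mu$ is positive because $\mu\notin I$.

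### 6.1. Essential roots in $\mathcal H$

By (P3), the map $\mu\mapsto\eta=-v\mu$ is a bijection from $\mathcal H\setminus I$ to $R$. The support of $\eta$ is connected and contains a neighbour of $\alpha$. So it either contains $\beta_{d-1}$ or lies in $T$.

**Lemma 5.** *If $\mu\in\mathcal H\setminus I$ and the support of $\eta=-v\mu$ contains $\beta_{d-1}$, then $m(\mu)\ge2$.*

*Proof.* For $0\le j\le d-2$ put
$$\theta_j=s_{\beta_j}\cdots s_{\beta_1}\theta=\theta-\beta_1-\dots-\beta_j .$$
This is a positive root orthogonal to $\alpha$. By (P3), $\nu_j=v^{-1}\theta_j$ is a positive root orthogonal to $\theta$.

We claim that $\nu_j\in I$. Otherwise (P4) gives $\nu\in I\cap\mathcal H$ with $(\nu,\nu_j)=-1$. Then $\nu\ne\theta$, so $v\nu=\alpha+\eta'$ with $\eta'\in R$, by (P3). Hence $(\eta',\theta_j)=-1$, and $\theta_j+\eta'$ is a root. Since $\theta_j+\eta'\preceq\theta$, the support of $\eta'$ lies in $\{\beta_1,\dots,\beta_j\}$. This gives $(\eta',\alpha)=0$, a contradiction.

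Let $i\le d-1$ be the least index with $\beta_i$ in the support of $\eta$. In
$$(\eta,\theta_{i-1})=(\eta,\theta)+\sum_{l<i}\bigl(-(\eta,\beta_l)\bigr)$$
all terms are nonnegative. The first term is positive if $i=1$, and the term $l=i-1$ is positive otherwise. Therefore $(\mu,\nu_{i-1})=-(\eta,\theta_{i-1})<0$. So the two distinct roots $\nu_{i-1}$ and $\theta-\mu$ both contribute to $m(\mu)$. ∎

**Lemma 6.** *Let $\gamma\in I\setminus\{\theta\}$. Then $|N(v_\gamma)\cap\mathcal H|\le d-1$. For every $\mu\in N(v_\gamma)\cap\mathcal H$, the support of $-v\mu$ contains $\beta_{d-1}$.*

*Proof.* Let $\mu\in N(v_\gamma)\cap\mathcal H$. By (b), $\gamma\in\mathcal H$. The support of $\gamma$ then contains both $\hat\alpha$ and $\alpha$, so $\gamma\succeq B:=\beta_1+\dots+\beta_d$. By (P1),
$$v_\gamma=c\,w_{\gamma,B},\qquad c=s_{\beta_{d-1}}\cdots s_{\beta_1}.$$
Both $\gamma$ and $B$ have $\hat\alpha$-coefficient $1$. So $w_{\gamma,B}$ does not involve $s_{\hat\alpha}$, and it keeps $\mu$ positive. Hence
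$$-v_\gamma\mu\in N(c^{-1})=\{\beta_j+\dots+\beta_{d-1}:1\le j\le d-1\}.\tag{2}$$
This proves the first claim.

Put $t=w_{\theta,\gamma}^{-1}\mu$, so that $vt=v_\gamma\mu$. Follow a chain from $\gamma$ up to $\theta$, applying each reflection to both positive summands of $\gamma=\mu+(\gamma-\mu)$. At each step, the inner products of the two summands with the simple root being added are at least $-1$ and sum to $-1$. Both are therefore nonpositive, and neither summand decreases. Hence $t\succeq\mu$.

Also $(t,\theta)=(\mu,\gamma)=1=(\mu,\theta)$. So $t-\mu$ is a nonnegative combination of simple roots orthogonal to $\theta$. By (P3), $v$ sends these simple roots to positive roots. Thus $-v\mu\succeq-vt=-v_\gamma\mu$, and (2) gives the second claim. ∎

Every $\mu\in\mathcal H\setminus I$ is inverted by $v_\theta$. By (a) and Lemmas 5 and 6, it is essential exactly when $-v\mu$ is supported on $T$. The number of $\eta\in R$ supported on $T$ is $h_T-2$, by (P3) applied to the root system of $T$. This proves the first assertion of Theorem C.

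### 6.2. When the defect vanishes

If $\alpha$ is not an end node, then $h_T\ge3$, so the defect is positive.

Let $\alpha\ne\hat\alpha$ be an end node. Then $T=\{\alpha\}$, and Lemma 5 gives $m\ge2$ on all of $\mathcal H\setminus I$. We show that this extends to $\Delta^+\setminus I$.

First, $m$ is weakly decreasing on the poset $\Delta^+\setminus I$. To see this, let $\xi\in\Pi$ with $\mu,\mu+\xi\in\Delta^+\setminus I$, and let $\nu\in I$ satisfy $(\nu,\mu+\xi)=-1$. Since $(\nu,\mu)\ge-1$, we have $(\nu,\xi)\le0$. So $s_\xi\nu\in I$ and $(s_\xi\nu,\mu)=-1$. Thus $m(\mu)\ge m(\mu+\xi)$.

Now let $\mu\in\Delta^+\setminus I$ be orthogonal to $\theta$, and take $\nu$ as in (P4). Then $\theta-\nu-\mu$ is a positive root, so $\mu\prec\theta-\nu\in\mathcal H\setminus I$. Hence $m(\mu)\ge2$. By (a), the defect is $0$.

To finish Conjecture 5.2, we must show that the defect is less than $h-2$ when $\alpha\ne\hat\alpha$ is not an end node.

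### 6.3. Type $D_n$

Here $\theta=e_1+e_2$ and $\alpha=e_k-e_{k+1}$ with $3\le k\le n-2$. The element $v$ sends $\theta$ to $\alpha$ and keeps $\Delta^+\cap\theta^\perp$ positive. These conditions determine it, because the stabiliser of $\theta$ is the Weyl group of $\Delta\cap\theta^\perp$. So
$$v:(e_1,\dots,e_n)\mapsto(e_k,\,-e_{k+1},\,e_1,\dots,e_{k-1},\,e_{k+2},\dots,e_{n-1},\,-e_n).$$
By (P3), $I\cap\mathcal H$ consists of the roots
$$e_1+e_j\ \ (j\ge2),\qquad e_1-e_j\ \ (j\ge k+2),\qquad e_2+e_j\ \ (3\le j\le k+1).$$
The positive roots orthogonal to $\theta$ are $e_1-e_2$ and the roots $e_i\pm e_j$ with $3\le i<j$. We check each.

* The root $e_1-e_2$ has $m\ge2$, because of $e_2+e_3$ and $e_2+e_4$.
* If $j\le k+1$, then $e_i+e_j\in I$ by (P4). The root $e_i-e_j$ has $m\ge2$, because of $e_1+e_j$ and $e_2+e_j$.
* If $i\ge k+2$, then $e_i\pm e_j$ has $m\ge2$, because of $e_1-e_i$ and $e_1\mp e_j$.
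* If $i\le k+1<j$, then $v_{e_1+e_i}$ inverts $\mu=e_i\pm e_j$, by (a). We have $v_{e_1+e_i}=v_{e_2+e_i}\,s_{e_1-e_2}$, and this reflection fixes $\mu$. So $v_{e_2+e_i}$ also inverts $\mu$.

Hence $\operatorname{Ess}(\mathcal F_\alpha)\subset I\cup\mathcal H$, and the defect is $h_T-2=2(n-k-1)<h-2$. Together with §6.2 and the case $\alpha=\hat\alpha$, this proves both conjectures in type $D_n$.

### 6.4. Type $E$

Let $e$ be the number of essential roots outside $I\cup\mathcal H$. For such a root $\mu$ put $Y=\{\gamma\in\mathcal H:(\gamma,\mu)=1\}$. Its size is $q=6,8,12$ for $E_6,E_7,E_8$ [P, proof of Theorem 4.5 and Example 4.6].

Each $\gamma\in Y\setminus I$ gives a root $\theta-\gamma\in I$ that contributes to $m(\mu)$. Since $m(\mu)\le1$, we get $|Y\cap I|\ge q-1$. Since $\mu$ is essential, at least $q-2$ roots $\gamma\in Y\cap I$ satisfy $v_\gamma\mu>0$. For each of them $v_\gamma\gamma$ is simple, so $\gamma-\mu\in N(v_\gamma)\cap\mathcal H$.

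There are $h-2$ roots $\gamma\ne\theta$ in $I\cap\mathcal H$. Counting the pairs $(\gamma,\gamma-\mu)$ by Lemma 6 gives $e(q-2)\le(h-2)(d-1)$. Therefore
$$\operatorname{defect}(\mathcal F_\alpha)\le h_T-2+\left\lfloor\frac{(h-2)(d-1)}{q-2}\right\rfloor .$$
The following table covers all nodes that are not end nodes.

| Type | $T$ for $d=2,3,\dots$ | Bounds on the defect | $h-2$ |
|---|---|---|---|
| $E_6$ | $A_5,\ A_2$ | $6,\ 6$ | $10$ |
| $E_7$ | $D_6,\ A_5,\ A_3,\ A_2$ | $10,\ 9,\ 10,\ 11$ | $16$ |
| $E_8$ | $E_7,\ E_6,\ D_5,\ A_4,\ A_2$ | $18,\ 15,\ 14,\ 14,\ 15$ | $28$ |

Every bound is less than $h-2$. This completes the proof of Conjecture 5.2.

### 6.5. A counterexample to Conjecture 5.1

Number $E_6$ as in [P]: the nodes $\alpha_1,\dots,\alpha_5$ form a chain, and $\alpha_6=\hat\alpha$ is attached to $\alpha_3$. Write $s_i=s_{\alpha_i}$, and write $(c_1c_2c_3c_4c_5;c_6)$ for $\sum c_i\alpha_i$. Take
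$$\alpha=\alpha_4,\qquad\mu=(00111;0)\notin\mathcal H .$$
By (b), $v_\gamma$ can invert $\mu$ only if $\gamma-\mu\in\Delta^+$. There are eight roots $\gamma$ with $\gamma-\mu\in\Delta^+$.

* Five of them have $c_4=1$, namely $(01111;0)$, $(11111;0)$, $(00111;1)$, $(01211;1)$ and $(11211;1)$. For these, $w_{\gamma,\alpha}$ does not involve $s_4$, so it keeps $\mu$ positive.
* Two of them are $(01221;1)$ and $(11221;1)$. The reflection $s_4$ fixes $\mu$ and lowers these to roots in the previous list. By (P1), $w_{\gamma,\alpha}$ again keeps $\mu$ positive.
* The last is $\gamma=(12321;1)$. It is the only root covered by $\theta$, so it lies in $I$. Applying $s_3$, $s_4$, $s_5$ in turn lowers it to $(12210;1)\succeq\alpha_4$ and sends $\mu$ to $-\alpha_5$. By (P1), $\mu\in N(s_5s_4s_3)\subset N(v_\gamma)$.

The last item and (P2) show that $\mu\notin I$. Exactly one $v_\gamma$ with $\gamma\in I$ inverts $\mu$. So $\mu$ is an essential root outside $I\cup\mathcal H$. ∎

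Example 5.3 of [P] states that Conjecture 5.1 holds for $E_6$, and that statement needs correcting. The defect $2$ reported there for $\alpha_4$ agrees with our results: §6.1 gives exactly one essential root in $\mathcal H\setminus I$, and $\mu$ is a second essential root outside $I$.
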